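\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Id}{\boldsymbol{I}}
\newcommand{\proofstep}[1]{\medskip\noindent$\boldsymbol{{#1}^o}$.}

\title{A Short Proof of the Minimax Bounds for Model Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two samples are drawn from Gaussian linear models with unknown coefficient
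vectors $\theta_0,\theta_1$. One of these vectors, $\theta^*$, is revealed
without its label. Ostrovskii, Ndaoud, Javanmard and Razaviyayn studied the
following question:
\begin{quote}
{\em How many observations does it take to tell which of the two samples
was generated by $\theta^*$?}
\end{quote}
Their main result is a pair of exponential bounds on the testing error.
These give the sample complexity $\min\{1/\Delta^2,\sqrt r/\Delta\}$, where
$\Delta$ is the squared prediction distance between the models and $r$ is the
rank of the design. We prove both bounds from first principles, at full
strength and with explicit constants. For the lower bound we compute the
errors under a third distribution, in which {\em neither} sample was generated
by $\theta^*$, and apply Jensen's inequality to the noise. What remains is one
fourth moment of the design. The argument uses a single prior, with no
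truncation, tail estimate or case distinction. The upper bound is a single
Chernoff bound. As a by-product, we find the order of the minimax error
exponent when the two ranks differ.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Lower bounds in hypothesis testing are usually computed under the distribution
that carries no signal, by bounding the second moment of a likelihood ratio.
In regression with random design, this moment is an exponential moment of the
design. It is infinite for strong signals, and these then need an argument of
their own. In this paper we show that the model discrimination problem
of~\cite{ONJR} becomes elementary if one computes under the distribution in
which both samples carry a signal.

\paragraph{Problem formulation.}
For $k\in\{0,1\}$ we observe $n_k$ i.i.d.\ pairs $(x,y)\in\R^d\times\R$ with
\begin{equation}
\label{eq:model}
x\sim\cN(0,\bSigma_k),\qquad y\,|\,x\sim\cN(x^\top\theta_k,1),
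\end{equation}
stacked into $X^{(k)}\in\R^{n_k\times d}$ and $Y^{(k)}\in\R^{n_k}$. The two
samples are independent, and $\theta_0,\theta_1$ are unknown. A test $T$ is a
measurable $\{0,1\}$-valued function of the samples and of a given vector
$\theta^*$. It must decide between
\[
\cH_0:\ \theta^*=\theta_0\qquad\text{and}\qquad\cH_1:\ \theta^*=\theta_1 .
\]
Its errors at $(\theta_0,\theta_1)$ are $\Prob_{\cH_0}[T=1]$ and
$\Prob_{\cH_1}[T=0]$. They are governed by the ranks and the separations
\[
r_k:=\rank(\bSigma_k)\ge1,\qquad
\Delta_k:=\|\bSigma_k^{1/2}(\theta_1-\theta_0)\|^2 .
\]

\subsection{Contributions, earlier work and organization}

The main result of~\cite{ONJR} consists of an upper bound on the errors of an
explicit test, a minimax lower bound, and the resulting sample complexity
(Theorems~1 and~2 and Corollary~1 there). Section~\ref{sec:linear} states all
three in slightly stronger form, and the appendices give complete proofs that
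rely on no cited result. We do not treat the extensions in~\cite{ONJR} to
unknown variances and nonlinear models.

Most of the work in~\cite{ONJR} goes into the lower bound. That proof passes to
a fixed design, using bounds on the extreme singular values of Gaussian
matrices. It then treats the two regimes of the bound separately, one with a
two-point prior and the other with a truncated Gaussian prior that depends on
the design. In each regime it writes out the Neyman--Pearson test and bounds a
Gaussian or chi-squared tail from below. We use none of these steps. Our proof
has two ingredients.
\begin{itemize}
\item {\em Perturb both samples.} Let $L_0,L_1$ be the likelihood ratios of
signal against no signal in the two samples. When both samples carry a signal,
the expectation of $1/(L_0+L_1)$ is a lower bound on the sum of the errors of
any test.
\item {\em Average over the noise only.} By convexity, each $L_k$ can then be
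replaced with its mean over the noise. For a prior on a cube, this mean is a
product of hyperbolic cosines. The two regimes are the two halves of the
inequality $\log\cosh t\le\min\{|t|,t^2/2\}$.
\end{itemize}

\paragraph{Related work.}
The problem, the test~\eqref{eq:test} and the form of the bounds are due
to~\cite{ONJR}, and we know of no other proof of their result. Priors on a cube,
and the products of hyperbolic cosines they lead to, come from Ingster's
second-moment method~\cite{IS,Baraud}. For signal detection in random-design
regression at a fixed error level, that method gives the analogous
rate~\cite{ITV,Verzelen,CCCTW}. Kim~\cite{Kim} obtains the sharp dependence on
both error levels in the Gaussian sequence model, using a two-point prior in
one regime and a cube in the other. We compare our argument with this route in
Remark~\ref{rem:second}.

Our change of measure is a two-sample relative of the Bretagnolle--Huber
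inequality~\cite{BH}. Applying Jensen's inequality within each component of a
Gaussian mixture is also a known device: it gives the entropy bound
of~\cite{HBDH}, and a refinement of it is used in~\cite{Takeuchi} to bound a
Kullback--Leibler divergence. The Laplace transform calculation in our upper
bound is the usual one for chi-squared variables; see, e.g.,~\cite{LM}. Our
contribution is to combine these tools so that the randomness of the design
needs no separate treatment.

\paragraph{Notations.}
We write $\|\cdot\|$ for the Euclidean norm, $X_j$ for the $j$-th column of a
matrix $X$, and $\bPi_X$ for the orthogonal projector onto its column space. As
a covariance of the design, $\Id_r$ is the $d\times d$ diagonal matrix with $r$
ones followed by zeros. For given $n$ and $\Delta$, we put
\begin{equation}
\label{eq:psi}
\psi(r):=n\Delta\min\left\{1,\frac{n\Delta}{\min\{n,r\}}\right\}.
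\end{equation}

\section{Well-specified linear models}
\label{sec:linear}

\subsection{The test and its guarantee}

The test of~\cite{ONJR} compares the debiased squared norms of the projected
residuals:
\begin{equation}
\label{eq:test}
\wh T=\ind\{S_0\ge S_1\},\qquad
S_k:=\big\|\bPi_{X^{(k)}}\big(Y^{(k)}-X^{(k)}\theta^*\big)\big\|^2-\rank(X^{(k)}).
\tag{\textsf{Lin}}
\end{equation}

\begin{theorem}
\label{th:upper}
Let $\bar r:=\max\{\min\{n_0,r_0\},\min\{n_1,r_1\}\}$. For arbitrary
covariances and sample sizes, test~\eqref{eq:test} satisfies
\[
\Prob_{\cH_0}[\wh T=1]\le
\exp\left(-\frac1{64}\min\left\{n_1,\ n_1\Delta_1,\ \frac{n_1^2\Delta_1^2}{\bar r}\right\}\right).
\]
The same bound holds for $\Prob_{\cH_1}[\wh T=0]$ with $(n_0,\Delta_0)$ in
place of $(n_1,\Delta_1)$.
\end{theorem}

This implies \cite[Theorem~1]{ONJR}, where the right-hand side is
$C\exp(-cn_1\Delta_1\min\{1,n_1\Delta_1/\bar r\})+C\exp(-cn_1)$. The proof, in
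Appendix~\ref{app:upper}, bounds the Laplace transform of $S_0-S_1$ directly.
The same Gaussian integral is used first for the noise and then for the design.

\subsection{Lower bound}

\begin{theorem}
\label{th:lower}
Let $\Delta>0$, $n_0=n_1=n\ge1$, and $\bSigma_k=\Id_{r_k}$ with
$1\le r_0,r_1\le d$. Put $m:=\min\{n,r_0,r_1\}$. For every test $T$ there is a
pair $(\theta_0,\theta_1)$ with $\Delta_0=\Delta_1=\Delta$ at which
\[
\max\big\{\Prob_{\cH_0}[T=1],\ \Prob_{\cH_1}[T=0]\big\}\ge
\frac14\exp\left(-4n\Delta\min\left\{1,\frac{n\Delta}{m}\right\}\right).
\]
\end{theorem}

This implies \cite[Theorem~2]{ONJR}, which assumes $n,r_0,r_1\ge28$ and bounds
the worst-case sum of the errors over the larger class
$\Theta(\Delta)=\{\max\{\Delta_0,\Delta_1\}\ge\Delta\}$.\footnote{The display in
that theorem reads $\Theta(\Delta^2)$, but the class defined there and used in
the proof is $\Theta(\Delta)$.} The proof is in Appendix~\ref{app:lower}.

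\subsection{Consequences}

We first turn the two theorems into sample sizes. For $\lambda>0$, let
\[
n^*(r,\lambda):=\min\left\{\frac{\lambda}{\Delta^2},\
\frac{\max\{\sqrt{r\lambda},\lambda\}}{\Delta}\right\}.
\]

\begin{corollary}
\label{cor:complexity}
Let $n_0=n_1=n$ and $0<\Delta\le1$. Then $\psi(r)\ge\lambda$ if and only if
$n\ge n^*(r,\lambda)$. Consequently:
\begin{enumerate}
\item[(i)] If $\delta\in(0,1)$ and
$n\ge n^*\big(\max\{r_0,r_1\},\,64\log\frac1\delta\big)$, then both errors of
test~\eqref{eq:test} are at most $\delta$ whenever
$\min\{\Delta_0,\Delta_1\}\ge\Delta$.
\item[(ii)] If $\delta\in(0,\frac14)$, $\bSigma_k=\Id_{r_k}$, and some test has
both errors at most $\delta$ whenever $\min\{\Delta_0,\Delta_1\}\ge\Delta$, then
$n\ge n^*\big(\min\{r_0,r_1\},\,\frac14\log\frac1{4\delta}\big)$.
\end{enumerate}
\end{corollary}

In particular, for $\delta=0.05$ and $r_0=r_1=r$, the sample complexity is of
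order $\min\{1/\Delta^2,\sqrt r/\Delta\}$.

The upper and lower bounds in~\cite{ONJR} differ by exchanging minima and
maxima of the ranks and of the separations, and this gap is left open there.
Our estimates also show which rank goes with which separation.

\begin{proposition}
\label{prop:gap}
In the setting of Theorem~\ref{th:lower}, let $\Delta\le1$. Let $R$ be the
infimum over tests of the worst-case error of either type over a class of
pairs $(\theta_0,\theta_1)$. Then
\[
\tfrac14e^{-4\psi(r)}\le R\le e^{-\psi(r)/128},
\]
where $r=\min\{r_0,r_1\}$ for the class $\{\min\{\Delta_0,\Delta_1\}\ge\Delta\}$,
and $r=\max\{r_0,r_1\}$ for the class $\{\max\{\Delta_0,\Delta_1\}\ge\Delta\}$.
\end{proposition}

Unlike~\eqref{eq:test}, the test attaining this upper bound uses the value of
$\Delta$. The corollary and the proposition are proved in
Appendix~\ref{app:consequences}.

\appendix

\section{Proof of Theorem~\ref{th:upper}}
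\label{app:upper}

For $\zeta$ a $p$-dimensional Gaussian vector with mean $\mu$ and identity
covariance, and for $s>-1$, completing the square gives
\begin{equation}
\label{eq:gauss}
\E e^{-s\|\zeta\|^2/2}=(1+s)^{-p/2}\exp\left(-\frac{s\|\mu\|^2}{2(1+s)}\right).
\end{equation}

\proofstep{1} \textbf{\em One sample.}
Fix $k$, and write $X=X^{(k)}$, $v=\theta_k-\theta^*$ and $m_k=\min\{n_k,r_k\}$.
Given $X$, the projected residual is a standard Gaussian vector of the column
space of $X$, shifted by $Xv$. This space has dimension $p=\rank(X)\le m_k$
almost surely. For $|s|\le\frac12$ we have $e^s/(1+s)\le e^{s^2}$,
so~\eqref{eq:gauss} yields
\[
\E\big[e^{-sS_k/2}\,\big|\,X\big]\le
e^{m_ks^2/2}\exp\left(-\frac{s\|Xv\|^2}{2(1+s)}\right).
\]
Now let $0\le s\le\frac12$. Under $\cH_k$ we have $v=0$, and the last bound at
$-s$ reads
\begin{equation}
\label{eq:match}
\E_{\cH_k}e^{sS_k/2}\le e^{m_ks^2/2}.
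\end{equation}
Under $\cH_{1-k}$ the entries of $Xv$ are i.i.d.\ $\cN(0,\Delta_k)$, so we can
average over $X$ by~\eqref{eq:gauss} again. For any $D\in[0,\Delta_k]$ with
$sD\le\frac12$, we obtain
\begin{equation}
\label{eq:mismatch}
\E_{\cH_{1-k}}e^{-sS_k/2}\le
e^{m_ks^2/2}\left(1+\frac{sD}{1+s}\right)^{-n_k/2}
\le e^{m_ks^2/2-n_kDs/4}.
\end{equation}
The last step uses $\log(1+u)\ge\frac u{1+u}$ with $u=\frac{sD}{1+s}$, for which
$\frac u{1+u}=\frac{sD}{1+s+sD}\ge\frac{sD}2$.

\proofstep{2} \textbf{\em Chernoff's bound.}
We may assume $\Delta_1>0$. Take $D=\Delta_1$ and
$s=\min\big\{\frac12,\frac1{2\Delta_1},\frac{n_1\Delta_1}{8\bar r}\big\}$. By
Markov's inequality, the independence of the samples,
\eqref{eq:match} and~\eqref{eq:mismatch},
\[
\Prob_{\cH_0}[S_0\ge S_1]\le\E_{\cH_0}e^{s(S_0-S_1)/2}
\le e^{\bar rs^2-n_1\Delta_1s/4}\le e^{-n_1\Delta_1s/8}.
\]
Substituting $s$ gives the claim. Since $\wh T=0$ implies $S_1\ge S_0$, the
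other error is bounded by exchanging the samples. \qed

\section{Proof of Theorem~\ref{th:lower}}
\label{app:lower}

Put $a=\sqrt{\Delta/m}$ and $V=\{-a,a\}^m\times\{0\}^{d-m}$. We fix
$\theta^*=0$ and draw $v$ uniformly from $V$. We take
$(\theta_0,\theta_1)=(0,v)$ under $\cH_0$ and $(\theta_0,\theta_1)=(v,0)$ under
$\cH_1$. Since $m\le\min\{r_0,r_1\}$, all these pairs have
$\Delta_0=\Delta_1=\Delta$. Let $\alpha$ and $\beta$ be the two errors of $T$,
averaged over $v$. It suffices to show that
\begin{equation}
\label{eq:goal}
\alpha+\beta\ge\tfrac12\exp\big(-4n\Delta\min\{1,n\Delta/m\}\big).
\end{equation}

\proofstep{1} \textbf{\em Perturbing both samples.}
Let $P_k$ be the law of the $k$-th sample when $\theta_k=0$, and let $Q_k$ be
its law when $\theta_k$ is uniform on $V$. The design has the same law in both
cases. Hence, writing $(X,Y)$ for this sample,
\[
L_k:=\frac{dQ_k}{dP_k}
=\frac1{|V|}\sum_{w\in V}\exp\left(\langle Y,Xw\rangle-\tfrac12\|Xw\|^2\right)>0.
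\]
The data have law $P_0\otimes Q_1$ under $\cH_0$ and $Q_0\otimes P_1$ under
$\cH_1$. With respect to $Q_0\otimes Q_1$, these laws have densities $1/L_0$
and $1/L_1$. From now on, $\E$ refers to $Q_0\otimes Q_1$. That is,
$Y^{(k)}=X^{(k)}v^{(k)}+\xi^{(k)}$, where the designs, the uniform vectors
$v^{(k)}\in V$ and the standard Gaussian noises $\xi^{(k)}$ are all independent.
Then
\begin{equation}
\label{eq:change}
\alpha+\beta=\E\left[\frac T{L_0}+\frac{1-T}{L_1}\right]\ge\E\,\frac1{L_0+L_1}.
\end{equation}

\proofstep{2} \textbf{\em Averaging over the noise.}
Let $K_k$ be the conditional expectation of $L_k$ given both designs and both
vectors $v^{(0)},v^{(1)}$. Drop the superscript $(k)$ and substitute $Y=Xv+\xi$.
The mean of $e^{\langle\xi,Xw\rangle}$ over $\xi$ is $e^{\|Xw\|^2/2}$, so
\[
K_k=\frac1{|V|}\sum_{w\in V}e^{\langle Xv,Xw\rangle}=\prod_{j=1}^m\cosh(h_j),
\qquad h_j:=a\langle X_j,Xv\rangle .
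\]
In particular $K_k\ge1$, so that $K_0+K_1\le2K_0K_1$. We apply Jensen's
inequality to~\eqref{eq:change}, first conditionally for $t\mapsto1/t$ and then
for $t\mapsto e^{-t}$:
\begin{equation}
\label{eq:jensen}
\alpha+\beta\ge\E\,\frac1{K_0+K_1}\ge\frac12\,\E\,\frac1{K_0K_1}
\ge\frac12\exp\big(-\E\log K_0-\E\log K_1\big).
\end{equation}

\proofstep{3} \textbf{\em A fourth moment.}
The columns $X_1,\dots,X_m$ are independent standard Gaussian vectors in
$\R^n$. Thus $\E\|X_j\|^4=n(n+2)$, and $\E\langle X_j,X_l\rangle^2=n$ for
$l\ne j$. The coordinates of $v$ are independent and centered, and $m\le n$, so
\[
\E h_j^2=a^4\sum_{l=1}^m\E\langle X_j,X_l\rangle^2
=a^4n(n+m+1)\le3\left(\frac{n\Delta}m\right)^2 .
\]
Since $\log\cosh t\le\min\{|t|,t^2/2\}$ and $\E|h_j|\le(\E h_j^2)^{1/2}$, it
follows that
\begin{equation}
\label{eq:logK}
\E\log K_k\le
m\min\left\{\sqrt3\,\frac{n\Delta}m,\ \frac32\left(\frac{n\Delta}m\right)^2\right\}
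\le2n\Delta\min\left\{1,\frac{n\Delta}m\right\}.
\end{equation}
Inserting~\eqref{eq:logK} into~\eqref{eq:jensen} proves~\eqref{eq:goal}. \qed

\begin{remark}
\label{rem:second}
The second-moment method would bound $\int L_k^2\,dP_k=\E K_k$, whereas we need
only $\E\log K_k$. The former requires an exponential moment of the design. It
is infinite for $\Delta\ge1/2$, because $K_k\ge2^{-m}e^{\|Xv\|^2}$. The latter
is controlled for every $\Delta$ by fourth moments. Indeed, suppose that the
first $m$ columns of each design have independent centered entries with unit
variance and fourth moments at most $\kappa$. Then
$\E h_j^2\le(\kappa+2)(n\Delta/m)^2$, and the same proof gives~\eqref{eq:goal}
with $2(\kappa+2)$ in place of~$4$.
\end{remark}

\section{Proofs of the consequences}
\label{app:consequences}

\subsection{Proof of Corollary~\ref{cor:complexity}}

We have $\psi(r)=\min\{n\Delta,\max\{n\Delta^2,n^2\Delta^2/r\}\}$. Hence
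$\psi(r)\ge\lambda$ if and only if $n\ge\lambda/\Delta$ and
$n\ge\min\{\lambda/\Delta^2,\sqrt{r\lambda}/\Delta\}$. As
$\lambda/\Delta\le\lambda/\Delta^2$, this is equivalent to $n\ge n^*(r,\lambda)$.

If $\min\{\Delta_0,\Delta_1\}\ge\Delta$ and $\Delta\le1$, then
Theorem~\ref{th:upper} bounds both errors by $\exp(-\psi(\max\{r_0,r_1\})/64)$,
which gives~(i). Under the assumptions of~(ii), Theorem~\ref{th:lower} gives
$\delta\ge\frac14\exp(-4\psi(\min\{r_0,r_1\}))$, and the claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}

By symmetry, assume $r_0\le r_1$. Then $\Delta_0\le\Delta_1$, so the two classes
are $\{\Delta_k\ge\Delta\}$ for $k=0$ and $k=1$. We must prove the bounds with
$r=r_k$.

\proofstep{1} \textbf{\em Upper bound.}
Accept $\cH_k$ if and only if $S_k<n\Delta/4$. Let $m_k=\min\{n,r_k\}$ and
$s=\min\{\frac12,\frac{n\Delta}{8m_k}\}$. By Markov's inequality,
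\eqref{eq:match}, and~\eqref{eq:mismatch} with $D=\Delta$, each error is at most
\[
e^{m_ks^2/2-n\Delta s/8}\le e^{-n\Delta s/16}\le e^{-\psi(r_k)/128}.
\]

\proofstep{2} \textbf{\em Lower bound.}
If $k=0$ or $r_0=r_1$, this is Theorem~\ref{th:lower}. Otherwise, run the proof
in Appendix~\ref{app:lower} with $m=\min\{n,r_1\}$ and one change: under
$\cH_1$, take $(\theta_0,\theta_1)=(\sqrt\Delta\,e_{r_1},0)$, where $e_{r_1}$ is
the $r_1$-th canonical vector. Under both hypotheses $\Delta_1=\Delta$. Since
$r_0<r_1$, we have $X^{(0)}e_{r_1}=0$, so now $Q_0=P_0$ and $L_0=K_0=1$.
Thus~\eqref{eq:jensen}, together with~\eqref{eq:logK} for $K_1$, gives
$\alpha+\beta\ge\frac12e^{-2\psi(r_1)}$. Hence
$R\ge\frac14e^{-4\psi(r_1)}$. \qed

\end{document}
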